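# The Holroyd–Talbot conjecture holds for graphs with an isolated vertex, and asymptotically for all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd and Talbot conjectured that if every maximal independent set of a graph has at least $2r$ vertices, then no intersecting family of independent $r$-sets is larger than the largest star. Hurlbert and Kamat proved this for chordal graphs with an isolated vertex. We prove it, with the conjectured uniqueness, for every graph with an isolated vertex. For arbitrary graphs we prove it with $2r$ replaced by $(2+o(1))r$, and by $(2+\sqrt2)r$ for every $r$. The best previous general bound had order $r\log r$. These results hold for simplicial complexes. We also prove a cross-intersection conjecture of Kamat and Borg.

## 1. Introduction

A *complex* $\Delta$ is a family of subsets (*faces*) of a finite set $V$ that is closed under taking subsets. Let $\mu(\Delta)$ be the least size of a maximal face. Let $\Delta_r$ be the family of faces of size $r$, and let $\Delta_r(v)=\{A\in\Delta_r:v\in A\}$ be the *star* at $v$.

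The complex is *$r$-EKR* if some star is a largest intersecting subfamily of $\Delta_r$. It is *strictly $r$-EKR* if every largest intersecting subfamily is a star. For a graph, these terms refer to its complex of independent sets.

**Conjecture** (Holroyd–Talbot [14] for graphs, Borg [1] for complexes). If $\mu(\Delta)\ge 2r$, then $\Delta$ is $r$-EKR. If $\mu(\Delta)>2r$, then $\Delta$ is strictly $r$-EKR.

When $\Delta=2^V$, this is the Erdős–Ko–Rado theorem [10, 13].

### Previous results

We write $A-u+v$ for $(A\setminus\{u\})\cup\{v\}$. A complex is a *near-cone with apex $v$* if $A-u+v$ is a face whenever $A$ is a face, $u\in A$ and $v\notin A$. A graph with an isolated vertex $v$ gives a near-cone with apex $v$.

Hurlbert and Kamat [15], following Borg and Holroyd [3], proved the non-strict conjecture for chordal graphs with an isolated vertex. Woodroofe [18] extended this to near-cones of depth at least $2r-1$, that is, those whose $(2r-1)$-dimensional skeleton is Cohen–Macaulay. Bulavka and Woodroofe [4] proved the strict statement for near-cones of depth at least $2r$. The depth hypothesis is restrictive. For example, when $r\ge2$ it fails for an isolated vertex together with the join of any two graphs, however large $\mu$ is.

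For arbitrary complexes, Borg [1] proved the conclusion when $\mu(\Delta)$ is at least of order $r^3$. Kupavskii [17] improved this to $\mu(\Delta)\ge Cr\log r$, with a large absolute constant $C$. The non-uniform analogue, Chvátal's conjecture, was recently proved by Chang, Liu and Liu [5]. Ellis, Filmus and Friedgut [8] then gave a short spectral proof.

### New results

**Theorem 1.** Let $\Delta$ be a near-cone with apex $v$. If $\mu(\Delta)\ge2r$, then every intersecting $\mathcal F\subseteq\Delta_r$ has $|\mathcal F|\le|\Delta_r(v)|$. If $\mu(\Delta)>2r$, then $\Delta$ is strictly $r$-EKR. In particular, the Holroyd–Talbot conjecture holds for every graph with an isolated vertex.

**Theorem 2.** For every $\varepsilon>0$ there is $r_0$ such that, for $r\ge r_0$, every complex with $\mu(\Delta)\ge(2+\varepsilon)r$ is strictly $r$-EKR.

**Theorem 3.** For every $r$, every complex with $\mu(\Delta)\ge(2+\sqrt2)r$ is strictly $r$-EKR.

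Edgeless graphs show that the thresholds in Theorem 1, and the constant $2$ in Theorem 2, are best possible. We do not obtain the exact threshold $2r$ for arbitrary complexes.

Two families are *cross-intersecting* if every member of one meets every member of the other.

**Theorem 4.** If $\mu(\Delta)\ge k+\ell$, and $\mathcal A\subseteq\Delta_k$ and $\mathcal B\subseteq\Delta_\ell$ are cross-intersecting, then
$$\frac{|\mathcal A|}{|\Delta_k|}+\frac{|\mathcal B|}{|\Delta_\ell|}\le1 .$$

The case $k=\ell$ was conjectured by Kamat [16] for graphs and by Borg [2, Conjecture 2.8] for complexes.

The main new tools are a coupling that makes two random faces disjoint (Lemma 6) and a reweighting argument (Proposition 7). Theorems 2 and 3 use the spectral method of [5, 8], which we reprove in the form we need. Theorems 1–3 are trivial for $r=1$, so we assume $r\ge2$.

**Notation.** The *link* of a face $X$ is the complex $\{Y\subseteq V\setminus X:X\cup Y\in\Delta\}$. Its maximal faces have size at least $\mu(\Delta)-|X|$. An *upset* is a subfamily of $2^V$ closed under taking supersets, and $\mathcal A^\uparrow$ is the upset generated by $\mathcal A$. A *$q$-random* subset of $V$ contains each point independently with probability $q$, and $P_q$ denotes its law. For a weight function $w$, we put $w(\mathcal A)=\sum_{A\in\mathcal A}w(A)$.

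## 2. Disjoint couplings

Call a random element of a finite set *$n$-spread* if it takes each value with probability at most $1/n$. For an integer $n$, the extreme points of the set of $n$-spread distributions are the uniform distributions on $n$-element sets.

For integers $0\le k\le n$, an *$(n,k)$-source* is a random sequence $(a_1,\dots,a_k)$ such that, for $0\le j<k$, the entry $a_{j+1}$ is $(n-j)$-spread conditionally on any value of $(a_1,\dots,a_j)$. This is a variant of the block sources of Chor and Goldreich [6]. Repeated entries are allowed. In set-theoretic statements we identify a sequence with its set of entries.

Call $w:\binom Vk\to\mathbb R_{\ge0}$ *$n$-admissible* if
$$(n-k)\,w(C)\le\sum_{z\notin C}w(C-u+z)\qquad\text{for all }C\in\tbinom Vk,\ u\in C. \tag{1}$$
If $\mu(\Delta)\ge n\ge k$, then the indicator of $\Delta_k$ is $n$-admissible: take $z$ in a maximal face containing $C$.

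The first lemma is a weighted form of a standard double count (compare [17]).

**Lemma 5.** Let $w\ne0$ be $n$-admissible on $\binom Vk$. A set chosen with probability proportional to $w$, and listed in uniformly random order, is an $(n,k)$-source.

*Proof.* Condition on the first $j<k$ entries, and let $X$ be their set. Fix $u\notin X$. Among the $k$-sets containing $X$, let $I$ be the total weight of those containing $u$, and $O$ the total weight of the others. Summing (1) over $C\supseteq X+u$ gives $(n-k)I\le(k-j)O$. So the next entry is $u$ with probability
$$\frac1{k-j}\cdot\frac I{I+O}\le\frac1{n-j}.\qquad\square$$

**Lemma 6.** If $k+\ell\le n$, then any $(n,k)$-source $A$ and any $(n,\ell)$-source $B$ can be coupled so that $A\cap B=\emptyset$ always.

*Proof.* We build the coupling in three stages.

(i) *For $n\ge2$, two $n$-spread elements $x,y$ can be coupled so that $x\ne y$ and each is $(n-1)$-spread given the other.*

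These properties are preserved by mixing couplings. So we may assume that $x$ and $y$ are uniform on $n$-sets $S$ and $T$. Take a bijection $\phi:S\to T$ that fixes $S\cap T$ pointwise. Choose a uniform ordered pair $(x,x')$ of distinct elements of $S$, and put $y=\phi(x')$. If $x=y$, then $x\in S\cap T$ and $\phi(x)=\phi(x')$, which is impossible. Each of $x,y$ is uniform on $n-1$ values given the other.

(ii) *For $\ell<n$, an $n$-spread element $x$ and an $(n,\ell)$-source $B=(b_1,\dots,b_\ell)$ can be coupled so that $x\notin B$ and, given $x$, the sequence $B$ is an $(n-1,\ell)$-source.*

We use induction on $\ell$, the case $\ell=0$ being trivial. Couple $x$ and $b_1$ by (i). Given $b_1$, the element $x$ is $(n-1)$-spread, and the prescribed law of $(b_2,\dots,b_\ell)$ is that of an $(n-1,\ell-1)$-source. Couple these two conditional laws by induction. Then $B$ has the correct law and avoids $x$. Given $x$, the entry $b_1$ is $(n-1)$-spread. Given $x$ and $b_1$, the remaining entries form an $(n-2,\ell-1)$-source. This proves (ii).

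(iii) We now prove the lemma by induction on $k$, the case $k=0$ being trivial. Couple $a_1$ with $B$ by (ii). Given $a_1$, the sequence $(a_2,\dots,a_k)$ is an $(n-1,k-1)$-source and $B$ is an $(n-1,\ell)$-source. Couple these conditional laws disjointly by induction. $\square$

*Proof of Theorem 4.* By Lemmas 5 and 6, uniform random members $A\in\Delta_k$ and $B\in\Delta_\ell$ can be coupled to be disjoint. The events $A\in\mathcal A$ and $B\in\mathcal B$ are then mutually exclusive. $\square$

## 3. Near-cones

**Proposition 7.** Let $\mathcal A\subseteq\binom Vr$ be intersecting. Let $\mathcal N$ be the family of $(r-1)$-subsets of $V$ that are disjoint from at least one member of $\mathcal A$. Then every $(2r-1)$-admissible $w:\binom V{r-1}\to\mathbb R_{\ge0}$ satisfies
$$\sum_{A\in\mathcal A}\ \min_{u\in A}w(A-u)\le w(\mathcal N). \tag{2}$$

*Proof.* We may assume that $\mathcal A\neq\emptyset$ and $w\ne0$. Write $|w|$ for the total weight.

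*Raising the weights.* Consider all $(2r-1)$-admissible $w'\ge w$ that agree with $w$ on $\mathcal N$. By Lemma 5, each gives a source whose entries are all conditionally $(r+1)$-spread. This source avoids a fixed member of $\mathcal A$ with probability at least $(r+1)^{-(r-1)}$. Hence $|w'|\le(r+1)^{r-1}w(\mathcal N)$.

The set of these $w'$ is therefore compact, and we replace $w$ by one of maximum total weight. This does not decrease the left side of (2), and it leaves the right side unchanged.

Increasing a single value $w(C)$ can violate only those inequalities (1) that have $C$ on the left. So, by maximality, each $C\notin\mathcal N$ has an element $u$ with
$$r\,w(C)=\sum_{z\notin C}w(C-u+z). \tag{3}$$

*A degree bound.* Put $y(A)=\min_{u\in A}w(A-u)$ for $A\in\mathcal A$, and $y(A)=0$ for all other $r$-sets. We claim that every $(r-1)$-set $C$ satisfies
$$\sum_{z\notin C}y(C+z)\le r\,w(C). \tag{4}$$
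If $C\notin\mathcal N$, this follows from (3), since $y(C+z)\le w(C-u+z)$. If $C\in\mathcal N$, choose $A'\in\mathcal A$ disjoint from $C$. As $\mathcal A$ is intersecting, $C+z\in\mathcal A$ forces $z\in A'$. So the sum has at most $r$ nonzero terms, each at most $w(C)$.

*Two sources.* Let $B$ be the $(2r-1,r-1)$-source given by $w$. Define a sequence $A^*$ of length $r$ as follows. Its first $r-1$ entries have the law of $B$. If they form the set $C$, the last entry is $z\in V\setminus C$ with probability
$$\frac{y(C+z)}{r\,w(C)}\le\frac1r .$$
By (4), these probabilities sum to at most $1$. Divide the remaining probability equally among $r$ new points outside $V$. The last entry is conditionally $r$-spread, so $A^*$ is a $(2r-1,r)$-source. For $A\in\mathcal A$ with $y(A)>0$,
$$\Pr(A^*=A)=\sum_{u\in A}\frac{w(A-u)}{|w|}\cdot\frac{y(A)}{r\,w(A-u)}=\frac{y(A)}{|w|}.$$

By Lemma 6 we can couple $A^*$ and $B$ disjointly. Then $A^*\in\mathcal A$ implies $B\in\mathcal N$. Hence $y(\mathcal A)/|w|\le w(\mathcal N)/|w|$, which is (2). $\square$

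*Proof of Theorem 1.* Let $\mathcal G$ be the family of faces of size $r-1$ in the link of $v$. Its indicator is $(2r-1)$-admissible. Let $\mathcal A=\{A\in\mathcal F:v\notin A\}$, and define $\mathcal N$ as in Proposition 7.

By the near-cone property, $A-u\in\mathcal G$ whenever $u\in A\in\mathcal A$. So (2) gives $|\mathcal A|\le|\mathcal G\cap\mathcal N|$. Each member of $\mathcal F$ containing $v$ has the form $C+v$ with $C\in\mathcal G\setminus\mathcal N$. Thus
$$|\mathcal F|\le|\mathcal A|+|\mathcal G\setminus\mathcal N|\le|\mathcal G|=|\Delta_r(v)|.$$

Now suppose that $\mu(\Delta)\ge2r+1$ and that equality holds, so $|\mathcal A|=|\mathcal G\cap\mathcal N|$. If $\mathcal A=\emptyset$ we are done. Otherwise, extend a member of $\mathcal A$ to a face of size $2r+1$, and exchange one of the added points for $v$ if necessary. This gives a $2r$-set $F\not\ni v$ such that $F+v\in\Delta$ and $\mathcal A_F=\{A\in\mathcal A:A\subseteq F\}$ is nonempty.

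Let $\mathcal S\subseteq\mathcal G\cap\mathcal N$ consist of the $(r-1)$-subsets of $F$ that are disjoint from some member of $\mathcal A_F$. Put $t=1/(r+1)$ and $w=\mathbf 1_{\mathcal G}-t\mathbf 1_{\mathcal S}$. Since $\mathbf 1_{\mathcal G}$ is $2r$-admissible and $(r+1)(1-t)=r$, the function $w$ is $(2r-1)$-admissible.

If $A\in\mathcal A$ contains some $C\in\mathcal S$, then the remaining point of $A$ lies in a member of $\mathcal A_F$ disjoint from $C$, so $A\in\mathcal A_F$. Therefore (2) gives
$$|\mathcal A|-t|\mathcal A_F|\le|\mathcal G\cap\mathcal N|-t|\mathcal S|,$$
and hence $|\mathcal A_F|\ge|\mathcal S|$.

It follows that $\mathcal A_F\cup\{C+v:C\in\binom F{r-1}\setminus\mathcal S\}$ is an intersecting family of at least $\binom{2r}{r-1}$ sets of size $r$ on $2r+1$ points. By the uniqueness part of the Erdős–Ko–Rado theorem, it is a full star. Its centre $a$ lies in $F$, because $\mathcal A_F\ne\emptyset$. So $\mathcal F$ contains every $r$-subset of $F$ through $a$. Any $r$-set avoiding $a$ is disjoint from one of these. Hence $\mathcal F\subseteq\Delta_r(a)$, with equality because $\mathcal F$ has maximum size. $\square$

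## 4. The spectral inequality and Theorem 3

For $Y\subseteq V$, let $\chi_i(Y)=1$ if $i\in Y$ and $\chi_i(Y)=-1$ otherwise. The functions $\chi_T=\prod_{i\in T}\chi_i$ form an orthonormal basis with respect to $P_{1/2}$. We write $g=\sum_T\hat g(T)\chi_T$.

Let $\pi:2^V\to\mathbb R_{\ge0}$ be *decreasing*, meaning that $\pi(X)\ge\pi(Y)$ whenever $X\subseteq Y$. Put
$$K(T)=\sum_{X\subseteq V}\min\{\pi(X),\pi(X\triangle T)\},\qquad s(\pi)=\max_{v\in V}\sum_{X\ni v}\pi(X).$$
If $v\in T$, then exactly one of $X$ and $X\triangle T$ contains $v$. So $K(T)\le2s(\pi)$ for $T\ne\emptyset$.

The next lemma is the argument of [8, Section 2], which builds on [5], with general eigenvalues.

**Lemma 8.** Let $\mathcal U,\mathcal U'$ be upsets, and let $\alpha\ne\alpha'$ be real numbers. Suppose that $g:2^V\to\mathbb R$ satisfies $g(X)=\alpha$ for $X\in\mathcal U$, and $g(V\setminus X)=\alpha'$ for $X\in\mathcal U'$. Then
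$$\alpha^2\pi(\mathcal U)+\alpha'^2\pi(\mathcal U')\le\sum_T\hat g(T)^2K(T).$$

*Proof.* By integrating over the level sets $\{\pi>t\}$, we may assume that $\pi$ is the indicator of a complex $\mathcal D$. Let $E$ be the span of $\{\chi_X:X\in\mathcal D\}$. Let $H:E\to E$ be multiplication by $g$ followed by orthogonal projection onto $E$. Its matrix $(\hat g(X\triangle Y))_{X,Y\in\mathcal D}$ is symmetric, and $\operatorname{tr}H^2=\sum_T\hat g(T)^2K(T)$.

For $X\in\mathcal D\cap\mathcal U$, the function $\prod_{i\in X}(1+\chi_i)$ lies in $E$ and is supported on supersets of $X$. So it is an eigenvector of $H$ with eigenvalue $\alpha$. These functions are linearly independent, by triangularity. Likewise, the functions $\prod_{i\in X}(1-\chi_i)$ with $X\in\mathcal D\cap\mathcal U'$ are independent eigenvectors with eigenvalue $\alpha'$. The lemma follows because $\operatorname{tr}H^2$ is the sum of the squared eigenvalues. $\square$

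For an intersecting family $\mathcal I$, apply the lemma with $\mathcal U=\mathcal U'=\mathcal I^\uparrow$ and $g(X)=\mathbf 1_{\mathcal U}(X)-\mathbf 1_{\mathcal U}(V\setminus X)$. This function has mean $0$ and squared norm $2P_{1/2}(\mathcal I^\uparrow)\le1$. We obtain
$$\pi(\mathcal I)\le2P_{1/2}(\mathcal I^\uparrow)\,s(\pi)\le s(\pi). \tag{5}$$
When $\pi$ is the indicator of a complex, this gives Chvátal's conjecture, as in [5, 8].

*Proof of Theorem 3.* Put $m=\mu(\Delta)$, and let $\Delta_{\le r}$ be the complex of faces of size at most $r$. Extend a nonempty intersecting $\mathcal F\subseteq\Delta_r$ to a maximal intersecting subfamily $\mathcal M$ of $\Delta_{\le r}$. Let $\mathcal M^+$ consist of the faces of size $r+1$ that contain a member of $\mathcal M$. By (5), some vertex $v$ lies in at least $|\mathcal M\cup\mathcal M^+|$ faces of the complex $\Delta_{\le r}\cup\mathcal M^+$.

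Let $a_j$ count the $j$-sets in $\mathcal M\cup\mathcal M^+$ that avoid $v$. For $1\le j\le r$, let $b_j=|\Delta_j(v)\setminus\mathcal M|$. Cancelling the members of $\mathcal M\cup\mathcal M^+$ that contain $v$ gives
$$a_r+a_{r+1}\le b_1+\dots+b_r .$$

Counting extensions by one vertex gives $(r+1)a_{r+1}\ge(m-r-1)a_r$.

Now let $2\le j\le r$. By maximality, a face counted by $b_{j-1}$ is disjoint from some member of $\mathcal M$. It therefore has at least $m-(j-1)-r$ extensions counted by $b_j$. Each face counted by $b_j$ arises at most $j-1$ times in this way. Thus $b_{j-1}\le\frac{r-1}{m-2r+1}\,b_j$. Summing the geometric series, we get
$$\frac m{r+1}\,a_r\le\frac{m-2r+1}{m-3r+2}\,b_r .$$
Since $m\ge(2+\sqrt2)r$,
$$m(m-3r+2)-(r+1)(m-2r+1)=(m^2-4rm+2r^2)+m+r-1>0 .$$
So either $a_r=0$ or $a_r<b_r$. In the first case $\mathcal F\subseteq\Delta_r(v)$. In the second, $|\mathcal F|\le|\Delta_r(v)|-b_r+a_r<|\Delta_r(v)|$. $\square$

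## 5. Two more lemmas on sources

**Lemma 9.** If $A$ is an $(n,k)$-source in $V$, $\mathcal U$ is an upset and $0<q<1$, then
$$\Pr(A\in\mathcal U)\le P_q(\mathcal U)+\Pr(\operatorname{Bin}(n,q)<k).$$

*Proof.* Give each $u\in V$ an independent Poisson process of rate $1$. Having chosen $a_1,\dots,a_j$, run the process of each $u$ at speed
$$(n-j)\Pr(a_{j+1}=u\mid a_1,\dots,a_j)\le1,$$
and let $a_{j+1}$ be the point whose process has the next arrival.

By memorylessness, this generates $A$ with the correct law, and the waiting times are independent exponential variables of rates $n,n-1,\dots,n-k+1$. Their sum $\tau$ is distributed as the $k$th smallest of $n$ independent exponential variables of rate $1$.

Choose $t$ with $1-e^{-t}=q$. Then $\Pr(\tau>t)=\Pr(\operatorname{Bin}(n,q)<k)$. The points whose processes have an arrival in $[0,t]$ form a $q$-random set. Since all speeds are at most $1$, this set contains $A$ whenever $\tau\le t$. $\square$

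The next lemma shows that one extra entry raises a small success probability by a definite factor. The idea of acting at a large martingale increment comes from collective coin flipping [7].

**Lemma 10.** Let $|V|\ge n$, and let $\mathcal U$ be an upset. Let $\rho_k$ be the maximum of $\Pr(A\in\mathcal U)$ over all $(n,k)$-sources $A$ in $V$. If $1\le k<n$ and $\rho_k>0$, then
$$\rho_{k+1}\ge\rho_k\left(1+\frac{\ln(1/\rho_k)}{k(1+\ln n)}\right).$$

*Proof.* The success probability is linear in each conditional distribution. So, by backward induction, there is an optimal source $A$ in which each $a_{j+1}$ is conditionally uniform on $n-j$ points.

Let $Z_j=\Pr(A\in\mathcal U\mid a_1,\dots,a_j)$. This martingale has $Z_0=\rho_k$, $Z_k\in\{0,1\}$ and $Z_{j+1}\le nZ_j$. For $0\le x\le n$ we have $x\ln x\le(1+\ln n)(x-1)_+$. Reading terms with $Z_{j+1}=0$ as zero, we get
$$\rho_k\ln\frac1{\rho_k}=\sum_{j<k}\mathbb E\left[Z_{j+1}\ln\frac{Z_{j+1}}{Z_j}\right]\le(1+\ln n)\sum_{j<k}\mathbb E(Z_{j+1}-Z_j)_+ .$$

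Fix $j$ for which the last summand is largest. Modify the source by drawing two conditionally independent copies of $a_{j+1}$. Output both, and continue as though only the copy with the larger value of $Z_{j+1}$ had been drawn. The result is an $(n,k+1)$-source.

Let $Z_{j+1}$ and $Z'_{j+1}$ be the two values. As $\mathcal U$ is an upset, the new success probability is at least
$$\mathbb E\max(Z_{j+1},Z'_{j+1})\ge\mathbb E\max(Z_{j+1},Z_j)=\rho_k+\mathbb E(Z_{j+1}-Z_j)_+ ,$$
where we used Jensen's inequality. The choice of $j$ gives the stated bound. $\square$

## 6. Proof of Theorem 2

We use two standard results.

* **The Friedgut–Kalai–Naor theorem** [11]. If $h:2^V\to\{\pm1\}$ has $\sum_i\hat h(\{i\})^2\ge1-\zeta$, then $P_{1/2}(h\ne\sigma\chi_v)\le C_0\zeta$ for some $v\in V$ and $\sigma\in\{\pm1\}$. Here $C_0$ is an absolute constant.
* **Comparison of biases** [12, Theorem 2.38]. For an upset $\mathcal U$, $0<x<1$ and $t\ge1$, we have $P_{x^t}(\mathcal U)\le P_x(\mathcal U)^t$.

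We first show that a large family is close to a star, and then that it is a star. This general plan, and the use of the comparison of biases in it, are familiar from [9].

Fix $\varepsilon>0$, put $m=\lceil(2+\varepsilon)r\rceil$, and let $\mu(\Delta)\ge m$. Asymptotic notation refers to $r\to\infty$ and is uniform over all complexes and families. Constants may depend on $\varepsilon$.

Let $\nu$ be the uniform probability measure on $\Delta_r$, and put $p=\max_v\nu(\Delta_r(v))$. Let $\mathcal F\subseteq\Delta_r$ be intersecting with $\nu(\mathcal F)\ge p$, and fix $A_0\in\mathcal F$. We must show that $\mathcal F$ lies in a star when $r$ is large. Since $p$ may be arbitrarily small, errors in estimating $\nu(\mathcal F)$ must be small relative to $p$.

### Step 1. A decreasing measure

Choose $A\sim\nu$. Independently choose $L\in\{0,\dots,r\}$ with $\Pr(L=j)$ proportional to $(1+\varepsilon/2)^j$. Let $X$ be a uniform $L$-subset of $A$, and let $\pi$ be the law of $X$. Then
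$$\Pr(L=r)=\Omega(1),\qquad\mathbb E(r-L)=O(1),\qquad s(\pi)\le p,\qquad\Pr(X\cap A_0\ne\emptyset)\le rp .$$
For $|Y|=j<r$ and $u\notin Y$, Lemma 5 gives
$$\pi(Y+u)\le\Big(1+\frac\varepsilon2\Big)\frac{j+1}{m-j}\,\pi(Y)\le\theta\,\pi(Y),\qquad\text{where }\theta=\frac{1+\varepsilon/2}{1+\varepsilon}<1. \tag{6}$$
So $\pi$ is decreasing, and $K(T)\le2p$ for $T\ne\emptyset$. We claim that, for some constant $c_1>0$,
$$K(T)\le2p(1-c_1)\qquad\text{whenever }|T|\ge3. \tag{7}$$

Fix three points $a,b,c\in T$, and let $x_i$ be the probability that $X$ contains exactly $i$ of them. For every $Y$, exactly one of $Y$ and $Y\triangle T$ contains at least two of the points. Hence $K(T)\le2(x_2+x_3)$.

Applying (6) to the deletions $abc\to ab$, $ab\to a$, $bc\to b$ and $ca\to c$ gives $x_3\le x_2\le\theta x_1$. Also $x_1+2x_2+3x_3\le3p$. Therefore
$$3(p-x_2-x_3)\ge x_1-x_2\ge\tfrac12(1-\theta)(x_2+x_3),$$
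which proves (7).

### Step 2. The family is close to a star

Extend $\mathcal F$ to a maximal intersecting family $\mathcal M\subseteq2^V$. This is an upset containing exactly one set from each complementary pair. So $h=2\mathbf 1_{\mathcal M}-1$ is increasing, and $\hat h(T)=0$ whenever $|T|$ is even. Write $W(g)=\sum_{|T|\ge3}\hat g(T)^2$. We prove that
$$W(h)=o(1). \tag{8}$$

Fix $\eta\in(0,1)$. Until (8) is proved, asymptotic notation may also depend on $\eta$. Put
$$\tau=\eta/6,\qquad\delta=r^{-1/2},\qquad J=\{i:|\hat h(\{i\})|>\tau\}.$$
By Parseval's identity, $|J|\le\tau^{-2}$.

*A random restriction.* Let $S$ be a $\delta$-random subset of $V$, and let $D$ be a $\frac\delta{1-\delta}$-random subset. Take them independent of each other and of $(A,X)$. Define $\xi_i=1$ on $S\setminus J$, $\xi_i=-1$ on $D\setminus(S\cup J)$, and $\xi_i=0$ elsewhere. The $\xi_i$ are independent, and outside $J$ each sign has probability $\delta$. Put
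$$Y^\xi=(Y\cup\{i:\xi_i=1\})\setminus\{i:\xi_i=-1\},\qquad h_\xi(Y)=h(Y^\xi),\qquad\mathcal U_\xi=\{Y:h_\xi(Y)=1\}.$$
Each $\mathcal U_\xi$ is an upset, and $h_\xi(V\setminus Y)=-h_{-\xi}(Y)$. The mean of $h_\xi$ under $P_{1/2}$ is
$$e_\xi=\sum_T\hat h(T)\prod_{i\in T}\xi_i .$$
Let $G$ be the event $|e_\xi|\le\eta$. It is invariant under $\xi\mapsto-\xi$.

**Claim A.** $\Pr(G)=1-O(r^{-3/2})$.

*Proof.* The terms of $e_\xi$ with $|T|\ge3$ are orthogonal, and their sum has second moment at most $(2\delta)^3$. So this sum exceeds $\eta/2$ in absolute value with probability $O(\delta^3)$.

The remaining part is $Z=\sum_{i\notin J}\hat h(\{i\})\xi_i$. Put $t=\tau^{-1}\ln(1/\delta)$. Since $(\cosh x-1)/x^2$ increases with $|x|$,
$$\mathbb Ee^{tZ}\le\exp\Big(2\delta\sum_{i\notin J}\big(\cosh(t\hat h(\{i\}))-1\big)\Big)\le\exp\big(2\delta\tau^{-2}(\cosh(t\tau)-1)\big)\le e^{\tau^{-2}}.$$
By Markov's inequality and symmetry, $\Pr(|Z|>3\tau)\le2e^{\tau^{-2}}\delta^3$. As $3\tau=\eta/2$, the claim follows. $\square$

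**Claim B.** $\mathbb E[\mathbf 1_G\,\pi(\mathcal U_\xi)]\ge(1-o(1))p$.

*Proof.* Let $X'=X\setminus D$, so that $X^\xi\supseteq X'\cup(S\setminus J)$. Call $X'$ *good* if it meets $A_0$ and $r-|X'|\le(1+\varepsilon/2)\sqrt r$.

Condition on any $A\in\mathcal F$. Each point of $A$ is missing from $X'$ with probability $o(1)$. This applies in particular to a fixed point of $A\cap A_0$ and to the boundedly many points of $A\cap J$. Also $r-|X'|\le(r-L)+|A\cap D|$, where $|A\cap D|$ is binomial with mean $(1+o(1))\sqrt r$. Hence
$$\Pr(A\in\mathcal F,\ A\cap J\subseteq X',\ X'\text{ good})\ge(1-o(1))\,\nu(\mathcal F). \tag{9}$$

Now condition instead on a good value of $X'$, of size $j$. Every member of $\Delta_r$ containing $X'$ produces this value with the same probability, so $A$ is uniform among them. By Lemma 5 applied to the link of $X'$, the set $A\setminus X'$ in random order is an $(m-j,r-j)$-source.

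If $A\in\mathcal F$ and $A\cap J\subseteq X'$, then $A\setminus X'$ lies in the upset $\{Y:X'\cup(Y\setminus J)\in\mathcal M\}$. Apply Lemma 9 to this upset with $q=\delta$. We have $(m-j)\delta\ge(1+\varepsilon)\sqrt r$ and $r-j\le(1+\varepsilon/2)\sqrt r$, so Chernoff's bound gives
$$\Pr\big(X'\cup(S\setminus J)\in\mathcal M\mid X'\big)\ge\Pr(A\in\mathcal F,\ A\cap J\subseteq X'\mid X')-e^{-\Omega(\sqrt r)}.$$

The good values of $X'$ have total probability at most $rp$. Summing over them and using (9), we get
$$\Pr(X^\xi\in\mathcal M,\ X\cap A_0\ne\emptyset)\ge(1-o(1))p-rp\,e^{-\Omega(\sqrt r)}=(1-o(1))p .$$
Finally, $X$ and $\xi$ are independent. By Claim A, the probability that $X$ meets $A_0$ and $G$ fails is at most $rp\cdot O(r^{-3/2})=o(p)$. The claim follows. $\square$

Apply Lemma 8 to $g=h_\xi-e_\xi$, with upsets $\mathcal U_\xi,\mathcal U_{-\xi}$ and values $\alpha=1-e_\xi$, $\alpha'=-1-e_\xi$. By (7) and Parseval's identity,
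$$(1-e_\xi)^2\pi(\mathcal U_\xi)+(1+e_\xi)^2\pi(\mathcal U_{-\xi})\le2p\big(1-c_1W(h_\xi)\big). \tag{10}$$
By Claim B and symmetry, the left side has expectation at least $2p(1-\eta)^2(1-o(1))$.

For the right side, condition on $R=\{i:\xi_i\ne0\}$. The signs on $R$ are then uniform, so
$$\mathbb E[\hat h_\xi(T)^2\mid R]=\sum_{T':\,T'\setminus R=T}\hat h(T')^2 .$$
Any three given points all avoid $R$ with probability at least $(1-2\delta)^3$. Hence $\mathbb EW(h_\xi)\ge(1-2\delta)^3W(h)$.

Taking expectations in (10) now gives $c_1W(h)\le2\eta+o(1)$. Since $\eta$ was arbitrary and $c_1$ does not depend on it, (8) follows.

By the Friedgut–Kalai–Naor theorem, there is $v\in V$ with $P_{1/2}(h\ne\chi_v)=o(1)$. The sign is positive because $h$ is increasing. Put
$$\mathcal A=\{A\in\mathcal F:v\notin A\},\qquad\gamma=P_{1/2}(\mathcal A^\uparrow).$$
Exactly half the members of $\mathcal A^\uparrow$ avoid $v$, and $h\ne\chi_v$ on all of these. So $\gamma=o(1)$.

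Suppose, for a contradiction, that $\mathcal A\ne\emptyset$.

### Step 3. The family is exponentially close to a star

We have $\pi(\mathcal A)=\Pr(L=r)\,\nu(\mathcal A)$, so (5) gives $\nu(\mathcal A)=O(\gamma p)=o(p)$. In particular, $v$ lies in some member of $\mathcal F$.

Let $B$ be a uniform face of size $r-1$ in the link of $v$, listed in random order. It is an $(m-1,r-1)$-source. Let $\beta$ be the probability that $B$ is disjoint from some member of $\mathcal A$. Then $\beta>0$, because $m\ge2r$.

Since $\mathcal F$ is intersecting, $p\le\nu(\mathcal F)\le p(1-\beta)+\nu(\mathcal A)$. Thus
$$\nu(\mathcal A)\ge\beta p, \tag{11}$$
and consequently $\beta=O(\gamma)$.

Fix $q$ with $1/(2+\varepsilon)<q<1/2$, and define $\kappa\in(0,1)$ by $1-q=2^{-\kappa}$. Apply Lemma 9 to $B$ and the upset of sets that meet every member of $\mathcal A$. This upset has $P_q$-measure $1-P_{1-q}(\mathcal A^\uparrow)$. By Chernoff's bound and the comparison of biases, there is a constant $c_2>0$ such that, for large $r$,
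$$\beta\ge P_{1-q}(\mathcal A^\uparrow)-e^{-c_2r}\ge\gamma^\kappa-e^{-c_2r}.$$
Since $\beta=O(\gamma)$, $\gamma=o(1)$ and $\kappa<1$, we have $\gamma^\kappa\ge2\beta$ for large $r$. Therefore
$$0<\beta\le e^{-c_2r}. \tag{12}$$

### Step 4. The contradiction

Put $n=m-1$, and define $\rho_k$ as in Lemma 10 for the upset $\mathcal A^\uparrow$. If $k\le m-r$, then Lemma 6 couples any $(n,k)$-source disjointly with $B$. Hence
$$\rho_k\le\beta\qquad\text{for }k\le m-r. \tag{13}$$

Every member of $\mathcal A$ meets $A_0$. By (11), some $u\in A_0$ has $\nu(\mathcal A\cap\Delta_r(u))\ge\beta p/r$. So at least a fraction $\beta/r$ of the star $\Delta_r(u)$ lies in $\mathcal A$.

List a uniform face of size $r-1$ in the link of $u$ in random order. Then append an independent uniform point of a fixed $n$-subset of $V$ containing $u$. This is an $(n,r)$-source, and it shows that $\rho_r\ge\beta/(rn)$.

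By (12), (13) and Lemma 10, there is a constant $c_3>0$ such that $\rho_{k+1}\ge(1+c_3/\ln r)\rho_k$ for $r\le k<m-r$. There are $m-2r\ge\varepsilon r$ such values of $k$. So, for large $r$,
$$\rho_{m-r}\ge\frac\beta{rn}\Big(1+\frac{c_3}{\ln r}\Big)^{\varepsilon r}>\beta .$$
This contradicts (13). Hence $\mathcal A=\emptyset$ and $\mathcal F\subseteq\Delta_r(v)$. As $\nu(\mathcal F)\ge p$, we conclude that $\mathcal F=\Delta_r(v)$. $\square$
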